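\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Presentations for stochastic Lagrangian algebras\\ and the commutants of the Clifford groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a presentation by generators and relations for the commutant of the $t$th tensor power of the $n$-qubit Clifford group, for all $n$ and $t$. We first present the twisted semigroup algebra of stochastic Lagrangian subspaces, over any commutative ring and for any parameter. When $4\nmid t$, the relations involve at most eight tensor factors, apart from commutations of generators with disjoint supports. We then prove a second fundamental theorem: the kernel of the action on $n$ qubits is generated by one explicit element, supported on at most $4n+5$ tensor factors.

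\smallskip
\emph{Keywords}: Clifford group, Centraliser algebra, Stochastic Lagrangian subspace, Twisted semigroup algebra, Presentations, Second fundamental theorem.

MSC: 20M05; 20C15; 20F05; 81P45.
\end{abstract}

\section{Introduction}

The centraliser algebras of several important families of groups are quotients of diagram algebras. The best known examples are the \emph{Brauer algebras} \cite{Brauer} for the orthogonal and symplectic groups, and the \emph{partition algebras} \cite{HR} for the symmetric groups. In each case three results describe the centraliser completely. The first says that the diagrams span it. The second is a presentation of the diagram algebra on a few local generators \cite{BW,KM,HR,East}. The third, the \emph{second fundamental theorem}, gives a generator for the kernel of the action on tensor space; this is due to Hu and Xiao \cite{HX} for symplectic groups, to Lehrer and Zhang \cite{LZ} for orthogonal groups, and to Benkart and Halverson \cite{BH} for symmetric groups.

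The \emph{Clifford group} is the normaliser in $U(2^n)$ of the $n$-qubit Pauli group. Its invariants are governed by self-dual codes \cite{Runge,NRS}, and the commutant $\Com_{n,t}$ of its $t$th tensor power controls averages over random Clifford circuits. The case $t=4$ was analysed by Zhu, Kueng, Grassl and Gross \cite{ZKGG}. Gross, Nezami and Walter \cite{GNW} showed that for $n\geq t-1$ the algebra $\Com_{n,t}$ has a basis indexed by the monoid $\Si_t$ of \emph{stochastic Lagrangian subspaces}; see also \cite{MG}. Bittel, Eisert, Leone, Mele and Oliviero \cite{BELMO} treated all $n$ and $t$, and proved that $\Com_{n,t}$ is generated by the permutations and two further operators $\Omega_4,\Omega_6$, together with a third, $\Omega_t$, when $4\mid t$. They also developed a graphical calculus, whose rules are phrased in terms of arbitrary binary vectors and auxiliary phases. For $n<t-1$ the operators indexed by $\Si_t$ are linearly dependent. The dependencies are described, as a vector space, in \cite{BELMO} and by Magni and Turkeshi \cite{MT}, who diagonalised the Gram matrix using dual polar graphs.

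Thus the first of the three results is available for the Clifford groups, and generators are known. To our knowledge, the problem of finding defining relations between these generators has remained open, as has that of finding a local generator for the kernel as an ideal. We solve both problems here. Theorem~\ref{thm:A} presents the twisted semigroup algebra $\A_t(\delta)$ of $\Si_t$ on the generators of \cite{BELMO}, by the relations (R1--R9) below. Theorem~\ref{thm:B} shows that the kernel of $\A_t(2^n)\to\Com_{n,t}$ is generated by a single element, which does not depend on $t$ once $t\geq4n+5$. Together they give a presentation of $\Com_{n,t}$ for every $n$ and $t$.

We regard the algebra as a twisted semigroup algebra in the sense of Wilcox \cite{Wilcox}, and show that a normal form in the monoid can be reached at the level of words; compare the treatment of partition algebras in \cite{East}. The normal form and other background are in Section~\ref{sec:prelim}. In Section~\ref{sec:group} we show that the group of units is a Coxeter group modulo one relation (Theorem~\ref{thm:group}). Presentations of this kind for orthogonal and symplectic groups over $\F_2$ are familiar from the theory of $3$-transposition groups \cite{CNS,HS}. We give a direct proof of the version we need, by the standard method of acting on a simply connected complex \cite{Brown}. The two main theorems are proved in Sections~\ref{sec:algebra} and~\ref{sec:kernel}.

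\section{Preliminaries}\label{sec:prelim}

This section introduces the group, the monoid and the algebra, and records the known results that we use. Maps act on the left.

\subsection{Binary vectors and isometries}

Fix $t\geq1$, and let $V=V_t=\F_2^t$, with standard basis $\ve_1,\ldots,\ve_t$ and the usual dot product. We identify vectors with subsets of $[t]=\{1,\ldots,t\}$, and write $|x|$ for the weight of $x$. Put $u=[t]$ and $\al_i=\ve_i+\ve_{i+1}$. Congruences between integers are modulo $4$ unless stated otherwise. We have
\[
|x+y|\equiv|x|+|y|+2\,x\cdot y .
\]
The space $E=E_t=u^\perp$ of even vectors carries the quadratic form $q(v)=|v|/2\bmod2$, whose polar form is the dot product. A non-zero $v\in E$ is \emph{singular} if $q(v)=0$, and a \emph{root} if $q(v)=1$. A subspace of $E$ is \emph{totally singular} if $q$ vanishes on it.

The \emph{stochastic orthogonal group} $O_t$ consists of the linear automorphisms of $V$ that preserve weights modulo $4$. Its elements preserve the dot product, and they fix $u$ because $x\cdot u=x\cdot x$. The stabiliser of $\ve_t$ is $O_{t-1}$. We need the following form of Witt's theorem (compare \cite{Wood}).

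\begin{lemma}\label{lem:Witt}
Let $Y,Y'$ be subspaces of $V$ containing $u$. Any linear bijection $Y\to Y'$ that fixes $u$ and preserves weights modulo $4$ extends to an element of $O_t$.
\end{lemma}

\begin{proof}
If $t$ is odd, then $V=E\oplus\la u\ra$ and $(E,q)$ is non-degenerate. We apply Witt's theorem \cite[Chapter 7]{Taylor} to $Y\cap E$, and extend by fixing $u$. If $t$ is even, we extend the bijection to $Y\oplus\la\ve_{t+1}\ra\sub V_{t+1}$ by fixing $\ve_{t+1}$, and apply the odd case.
\end{proof}

For a root $v$, the group $O_t$ contains the \emph{reflection} $\si_v:x\mapsto x+(x\cdot v)v$. For a singular vector $v$ and $y\in E\cap v^\perp$, it contains the \emph{Siegel transformation}
\[
\rho_{v,y}:x\mapsto x+(x\cdot y)v+(x\cdot v)y+q(y)(x\cdot v)v .
\]
Substitution shows that, for $g\in O_t$,
\begin{equation}\label{eq:rho}
\rho_{v,y}\rho_{v,y'}=\rho_{v,y+y'},\qquad g\rho_{v,y}g^{-1}=\rho_{gv,gy},\qquad \rho_{v,y}=\si_y\si_{y+v}\ \text{ if $y$ is a root.}
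\end{equation}
For a subspace $N\sub E$ and a totally singular subspace $W$, define
\[
O(N)=\{g\in O_t:(g-1)V\sub N\},\qquad K_W=\{g\in O_t:(g-1)W^\perp\sub W\}.
\]
Equivalently, $O(N)$ is the pointwise stabiliser of $N^\perp$.

\begin{lemma}\label{lem:K}
Let $W$ be totally singular.
\begin{itemize}
\item[(i)] There is an isomorphism $\Lambda^2W\to O(W)$ with $w\wedge w'\mapsto\rho_{w,w'}$, and $g-1$ has even rank for all $g\in O(W)$.
\item[(ii)] The group $K_W$ is generated by the $\rho_{w,y}$ with $0\neq w\in W$ and $y\in E\cap w^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) An element of $O(W)$ has the form $1+\beta$, where $\beta$ is a linear map from $V/W^\perp=W^*$ to $W$. For any such $\beta$ we have $|x+\beta x|\equiv|x|+2\,x\cdot\beta x$. So $1+\beta\in O_t$ if and only if $\beta$ is alternating. Composition corresponds to addition of the maps $\beta$, since $W\sub W^\perp$.

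(ii) The listed elements lie in $K_W$. Let $g\in K_W$. Its restriction to $W^\perp$ fixes $u$ and is trivial on $W^\perp/W$. Choose a basis of $W^\perp$ that contains $u$ and a basis of $W$. By row reduction, the restriction is a product of transvections $x\mapsto x+\varphi(x)w$, where $0\neq w\in W$ and $\varphi(w)=\varphi(u)=0$. Writing $\varphi(x)=x\cdot y$, we have $y\in E\cap w^\perp$, and the transvection is the restriction of $\rho_{w,y}$. We may therefore assume that $g$ fixes $W^\perp$ pointwise, and then (i) applies.
\end{proof}

\subsection{The stochastic Lagrangian monoid and algebra}

Following \cite{GNW}, let $\Si_t$ be the set of $t$-dimensional subspaces $T\sub V\oplus V$ such that $|x|\equiv|y|$ for all $(x,y)\in T$. Such a subspace satisfies $T=T^\perp$, and so contains $(u,u)$. Its left and right \emph{kernels}
\[
\lambda(T)=\{x:(x,0)\in T\},\qquad \mu(T)=\{y:(0,y)\in T\}
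\]
are totally singular and have equal dimension. The two projections of $T$ are $\lambda(T)^\perp$ and $\mu(T)^\perp$.

The set $\Si_t$ is a monoid under the composition $\circ$ of binary relations \cite{GNW}, with identity $\Delta=\{(x,x):x\in V\}$. We identify $g\in O_t$ with $\{(gy,y):y\in V\}$. Then $O_t$ is the group of units, and consists of the elements with zero kernels. For $l\leq t$ we embed $\Si_l$ in $\Si_t$ by adjoining the pairs $(\ve_i,\ve_i)$ with $i>l$.

Let $r(T)$ be the $V\times V$ matrix with entry $1$ at the positions in $T$, and $0$ elsewhere. Then
\[
r(S)r(T)=2^{m(S,T)}r(S\circ T),\qquad\text{where}\quad m(S,T)=\dim(\mu(S)\cap\lambda(T)).
\]
Let $F$ be a non-zero commutative ring with identity, and let $\delta\in F$. The \emph{stochastic Lagrangian algebra} $\A_t(\delta)$ is the free $F$-module on $\Si_t$, with product
\[
ST=\delta^{m(S,T)}\,S\circ T .
\]
Comparing powers of $2$ in a triple product of matrices shows that this is associative.

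For totally singular $W$, put $e_W=\{(x,y):y\in W^\perp,\ x+y\in W\}\in\Si_t$, and write $e_v=e_{\la v\ra}$. It follows from the definitions that
\begin{equation}\label{eq:e}
ge_Wg^{-1}=e_{gW},\qquad e_We_{W'}=\delta^{\dim(W\cap W')}e_{W+W'}\quad\text{if $W\perp W'$.}
\end{equation}
The following normal form is essentially that of \cite{GNW}.

\begin{prop}\label{prop:nf}
Every $T\in\Si_t$ equals $e_Wg$ for some $g\in O_t$, where $W=\lambda(T)$. Moreover, $e_Wg=e_{W'}g'$ if and only if $W=W'$ and $g'g^{-1}\in K_W$.
\end{prop}

\begin{proof}
Put $Z=\mu(T)$. The relation $T$ induces an isomorphism $Z^\perp/Z\to W^\perp/W$ that sends $u+Z$ to $u+W$. Lift it to a linear bijection $f:Z^\perp\to W^\perp$ with $fZ=W$ and $fu=u$. Since $(fy,y)\in T$ for all $y\in Z^\perp$, Lemma~\ref{lem:Witt} extends $f$ to some $g\in O_t$, and $T=e_Wg$. The second assertion holds because $\lambda(e_Wg)=W$, and because $e_Wg=e_W$ precisely when $g\in K_W$.
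\end{proof}

\subsection{The action on tensor space}

Let $n\geq1$ and $F=\C$. Identifying $((\C^2)^{\otimes n})^{\otimes t}$ with $(\C^V)^{\otimes n}$, we obtain a representation $R_n$ of $\A_t(2^n)$ given by $R_n(T)=r(T)^{\otimes n}$. For $v\in E$, let
\[
\Omega(v)=2^{-n}\sum_{P\in\{I,X,Y,Z\}^{\otimes n}}P^{v_1}\otimes\cdots\otimes P^{v_t},
\]
where $X,Y,Z$ are the Pauli matrices, and put $\Omega_l=\Omega([l])$. Evaluation on the standard basis gives $\Omega(v)=R_n(\si_v)$ if $v$ is a root, and $\Omega(v)=R_n(e_v)$ if $v$ is singular. The next result is proved in \cite{GNW} for $n\geq t-1$; see \cite{BELMO} for the general case.

\begin{thm}\label{thm:FFT}
For all $n,t\geq1$, the image of $R_n$ is $\Com_{n,t}$. If $n\geq t-1$, then $R_n$ is injective.
\end{thm}

\section{The stochastic orthogonal group $O_t$}\label{sec:group}

Consider letters $s_1,\ldots,s_{t-1}$, and a further letter $h$ if $t\geq6$. Put $\overline s_i=\si_{\al_i}$ and $\overline h=\si_{[6]}$, and extend the bar multiplicatively to words. The $\overline s_i$ generate the symmetric group $S_t$. Here and later, a relation is imposed only when all of its letters exist. Let $G_t$ be the group defined by
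\begin{gather*}
s_i^2=1,\qquad s_is_j=s_js_i\ \ (|i-j|>1),\qquad s_is_js_i=s_js_is_j\ \ (|i-j|=1),\tag{R1}\\
h^2=1,\qquad hs_i=s_ih\ \ (i\neq6),\qquad hs_6h=s_6hs_6,\tag{R2}\\
(s_1s_2\cdots s_7h)^7=1.\tag{R3}
\end{gather*}
Thus (R1) and (R2) define the Coxeter group whose diagram is a path with an extra node attached at $s_6$. We will show that $G_t\cong O_t$. Write
\[
X_t=\{x\in V:|x|\equiv1,\ x\neq u\}.
\]

\begin{lemma}\label{lem:gen}
The group $O_t$ is generated by the $\overline s_i$ and $\overline h$. It is transitive on each of the following sets: $X_t$; the roots other than $u$; the singular vectors other than $u$.
\end{lemma}

\begin{proof}
Let $H_t$ be the subgroup generated by the stated elements. Suppose $x\neq u$ and $|x|\geq5$. Choose a $6$-set $v$ with exactly five points in $x$. Then $\si_v$ is conjugate to $\overline h$ under $S_t$, and $|\si_vx|=|x|-4$. It follows that $H_t$ is transitive on the three sets. For $t\geq2$ we have $\ve_t\in X_t$, and by induction its stabiliser $O_{t-1}$ lies in $H_t$. Hence $H_t=O_t$.
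\end{proof}

\begin{lemma}\label{lem:small}
Relations \emph{(R1--R3)} hold in $O_t$. If $t\leq8$, then $G_t\to O_t$ is an isomorphism.
\end{lemma}

\begin{proof}
Reflections in two distinct roots commute if the roots are orthogonal, and otherwise their product has order $3$. This gives (R1) and (R2). For $t\geq2$ we have $|O_t|=|X_t|\,|O_{t-1}|$. Now $|X_t|=t$ for $2\leq t\leq5$, and $|X_t|=12,28,64$ for $t=6,7,8$. So $|O_t|=t!$ for $t\leq5$, and
\[
|O_6|=2\cdot6!,\qquad |O_7|=8!,\qquad |O_8|=2^6\cdot8!.
\]
For $t\leq7$ these are the orders of the Coxeter groups in question, which have types $A_{t-1}$, $A_5\times A_1$ and $A_7$. For $t=8$ the type is $D_8$, and the order is $2^7\cdot8!$. The kernel of its map onto $O_8$ has order $2$, and is therefore the centre $\{\pm1\}$. The Coxeter number is $14$, so $-1$ is the seventh power of any Coxeter element \cite[Section 3.19]{Hum}. Hence (R3) holds in $O_8\leq O_t$, and $G_8\cong O_8$.
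\end{proof}

For larger $t$ we use a $2$-complex $\Gamma_t$ with vertex set $X_t$. Its \emph{edges} are the pairs $\{x,y\}$ with $x\cdot y=0$ and $x+y\neq u$. Its \emph{triangles} are the sets of three pairwise adjacent vertices whose sum is not $u$. The neighbours of $\ve_t$ are the elements of $X_{t-1}$, and the vertices forming a triangle with $\ve_t$ and $\ve_{t-1}$ are the elements of $X_{t-2}$. So by Lemma~\ref{lem:gen}, $O_{t-1}$ is transitive on the ordered triangles with first vertex $\ve_t$.

An \emph{apex} for a set $Y$ of vertices is a vertex that is adjacent to every member of $Y$ and forms a triangle with every edge in $Y$. In particular, it does not belong to $Y$.

\begin{lemma}\label{lem:apex}
Let $t\geq9$, and let $Y$ be a set of at most four vertices that contains an edge. If $u\notin\la Y\ra$, then $Y$ has an apex.
\end{lemma}

\begin{proof}
Put $S=\la Y,u\ra$ and $D=S^\perp\sub E$, so that $\dim D\geq t-5\geq4$. The vectors $c$ with $c\cdot u=1$ and $c\perp Y$ form a coset $c_0+D$. Since $S$ has dimension at most $5$ and contains an orthonormal pair, its radical $S\cap D$ has dimension at most $3$. Thus $D\not\sub S=D^\perp$, and the dot product is non-zero on $D$. For $d\in D$ we have
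\[
|c_0+d|\equiv|c_0|+2\big(q(d)+c_0\cdot d\big).
\]
The function $q(d)+c_0\cdot d$ has degree exactly $2$ on $D$, so it takes each value at least $|D|/4$ times. Hence there are at least $2^{t-7}$ vectors $c\perp Y$ with $|c|\equiv1$, and none of them is $u$.

Such a $c$ fails to be an apex only if $c=u+y$ with $y\in Y$, or $c=u+y+y'$ with $\{y,y'\}$ an edge in $Y$. The first case forces $t\equiv2$, and excludes at most $4$ of at least $8$ vectors. The second forces $t\equiv3$, and excludes at most $6$ of at least $16$.
\end{proof}

\begin{lemma}\label{lem:sc}
If $t\geq9$, then every closed path in $\Gamma_t$ is null-homotopic.
\end{lemma}

\begin{proof}
We start with an observation.
\begin{itemize}
\item[$(*)$] Let $x_0x_1x_2x_3$ be a path with distinct vertices, and suppose $u$ is the sum of a subset $Z$ of its vertices. Then the members of $Z$ are pairwise orthogonal, and so $|Z|\equiv t$.
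\end{itemize}
Indeed, each $x\in Z$ has $x\cdot u=x\cdot x$, so it is non-orthogonal to an even number of other members of $Z$. The graph of non-orthogonal pairs in $Z$ is contained in the path $x_2x_0x_3x_1$. A forest with all degrees even has no edges, and $(*)$ follows.

\smallskip\noindent\textbf{Step 1.} We first treat a closed path $xywx$ of length $3$. It bounds a triangle unless $x+y+w=u$, so assume this equation holds; then $t\equiv3$. Let $c$ be an apex for $\{x,y\}$. Then $c\neq w$ and $c\cdot w=1$. As $t$ is odd and $c\neq x$, we have $u\notin\la c,y,w\ra$. Let $c'$ be an apex for $\{c,y,w\}$. Then $c'\neq x$ and $c'\cdot x=1$. The closed path is homotopic to $xcywx$, and hence to $xcc'wx$. No three of $x,c,c',w$ are pairwise orthogonal, so $u\notin\la x,c,c',w\ra$ by $(*)$. An apex for these four vertices contracts the path.

\smallskip\noindent\textbf{Step 2.} Suppose the lemma fails, and let $x_0x_1\cdots x_\ell=x_0$ be a shortest closed path that is not null-homotopic. Then $\ell\geq4$, and we read subscripts modulo $\ell$. By minimality and Step 1, the vertices are distinct, $x_i$ is never adjacent to $x_{i+2}$, and no four consecutive vertices have an apex. So for each $i$, Lemma~\ref{lem:apex} shows that $u$ is the sum of some $Z\sub\{x_i,\ldots,x_{i+3}\}$, and $|Z|\geq2$.

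If $|Z|\geq3$, then $Z$ contains $\{x_i,x_{i+2}\}$ or $\{x_{i+1},x_{i+3}\}$. By $(*)$ this pair is orthogonal and $t\not\equiv2$, so the pair is an edge, a contradiction. Hence $|Z|=2$ and $t\equiv2$. Two vertices with sum $u$ are not adjacent and have no common neighbour. Therefore
\begin{equation}\label{eq:antipode}
x_{i+3}=x_i+u\qquad\text{for all $i$.}
\end{equation}
For the same reason $u\notin\la x_0,x_1,x_2\ra$, so these three vertices have an apex $c$. Replacing $x_1$ by $c$ gives a homotopic closed path of the same length, which must also satisfy \eqref{eq:antipode}. But then $c=x_4+u=x_1$, a contradiction.
\end{proof}

\begin{thm}\label{thm:group}
For all $t\geq1$, the group $O_t$ is presented by \emph{(R1--R3)}, via $s_i\mapsto\overline s_i$ and $h\mapsto\overline h$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:gen} and~\ref{lem:small}, the map $G_t\to O_t$ is a surjective homomorphism, and we may assume $t\geq9$. By induction, the subgroups $H=\la s_1,\ldots,s_{t-2},h\ra$ and $K=\la s_1,\ldots,s_{t-3},h\ra$ of $G_t$ map isomorphically onto $O_{t-1}$ and $O_{t-2}$. Put $s=s_{t-1}$ and $s'=s_{t-2}$, and note that $s$ centralises $K$.

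Form the graph on $G_t/H$ with edges $\{gH,gsH\}$ for $g\in G_t$. It is connected, since $G_t=\la H,s\ra$. The map $gH\mapsto\overline g\ve_t$ sends it equivariantly onto the $1$-skeleton of $\Gamma_t$. The neighbours of $H$ are the cosets $asH$ with $a\in H$. Such a coset depends only on $aK$, and maps to $\overline a\ve_{t-1}$. As $aK\mapsto\overline a\ve_{t-1}$ is a bijection $H/K\to X_{t-1}$, our map is a covering of graphs.

Since $ss's=s'ss'\in HsH$, the cosets $H$, $sH$, $s'sH$ are pairwise adjacent. They lie over $\ve_t,\ve_{t-1},\ve_{t-2}$. By the transitivity noted before Lemma~\ref{lem:apex}, every lift of the boundary of every triangle is closed. Lemma~\ref{lem:sc} now shows that the covering has one sheet. Hence $|G_t|=|X_t|\,|O_{t-1}|=|O_t|$.
\end{proof}

We also need generators for the stabiliser of the singular vector $v_0=[4]$. For $t\geq7$, define the word
\[
k=(s_4s_3s_2s_1)(s_5s_4s_3s_2)(s_6s_5s_4s_3)(hs_6s_5s_4).
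\]
Under the isomorphism $O_7\cong S_8$ that sends $\overline s_i$ to $(i\ \,i{+}1)$ and $\overline h$ to $(7\ 8)$, it represents $(1\ 5)(2\ 6)(3\ 7)(4\ 8)$. So $\overline k$ is an involution that interchanges the roots $\al_1$ and $\al_5$, and also the roots $\al_3$ and $[6]$. Since $v_0=\al_1+\al_3=\al_5+[6]$ and $\ve_7=[7]+[6]$, we obtain
\begin{equation}\label{eq:k}
\overline kv_0=v_0,\qquad \overline k\ve_7=\{1,2,5,6,7\}.
\end{equation}

\begin{prop}\label{prop:stab}
For $t\geq4$, the stabiliser $P_t$ of $v_0$ in $O_t$ is generated by the $\overline s_i$ with $i\neq4$, together with $\overline h$ if $t\geq6$, and $\overline k$ if $t\geq7$.
\end{prop}

\begin{proof}
This is clear for $t\leq5$, where $O_t=S_t$. Let $t\geq6$, and let $P\leq P_t$ be the subgroup generated by the stated elements. By induction, $P$ contains $P_{t-1}$, the stabiliser of $\ve_t$ in $P_t$. It therefore suffices to show that $P$ is transitive on the orbit $P_t\ve_t$.

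Say that a vector $x$ has \emph{type} $(i,j)$ if $|x\cap v_0|=i$ and $|x\sm v_0|=j$. The subgroup $S_4\times S_{t-4}$ of $P$ is transitive on each type. So $P$ contains the reflections in all roots of type $(4,2)$. If $t\geq8$, it also contains those of type $(2,4)$, because $\overline k\al_7$ has this type by \eqref{eq:k}.

Let $x\in P_t\ve_t$ have type $(i,j)$. Then $i$ is even, $i+j\equiv1$, and $x\notin\{u,u+v_0\}$. We move $x$ to type $(0,1)$, by induction on $j$.

\smallskip\noindent\textbf{Case 1.} Suppose $i\in\{0,4\}$. Then $j\equiv1$ and $j<t-4$. If $(i,j)=(4,1)$, then a root of type $(4,2)$ containing $x$ reflects it to type $(0,1)$. If $j\geq5$, take a root of type $(2,4)$ with exactly three points in $x\sm v_0$. It reflects $x$ to type $(2,j-2)$.

\smallskip\noindent\textbf{Case 2.} Suppose $i=2$, so that $j\equiv3$. If $j=3$, use a permutation and \eqref{eq:k}. If $j\geq7$, take a root of type $(2,4)$ with one point in $x\cap v_0$ and four in $x\sm v_0$. It reflects $x$ to type $(2,j-4)$.
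\end{proof}

\section{The stochastic Lagrangian algebra $\A_t(\delta)$}\label{sec:algebra}

We now enlarge the alphabet by a letter $e$ if $t\geq4$, and by a letter $z$ if $4\mid t$ and $t\geq8$. Put $\overline e=e_{v_0}$ and $\overline z=e_u$. Under $R_n$, the elements $\overline e,\overline h,\overline z$ become $\Omega_4,\Omega_6,\Omega_t$.

Let $p=s_4s_3s_5s_4$, which represents the permutation $(3\ 5)(4\ 6)$. When $z$ is present, fix a word $b$ in the $s_i$ and $h$ with
\[
\overline b=\rho_{u,\al_4}=\si_{\al_4}\si_{u+\al_4}.
\]
The proof of Lemma~\ref{lem:gen} constructs such a word, and by Theorem~\ref{thm:group} the choice does not matter. Note that $\overline b$ is an involution and $\overline bv_0=v_0+u$. Consider the relations
\begin{gather*}
e^2=\delta e,\qquad es_4e=e,\tag{R4}\\
es_i=s_ie\ \ (i\neq4),\qquad eh=he,\qquad ek=ke,\tag{R5}\\
es_1=es_3,\qquad es_5=eh,\tag{R6}\\
epep=pepe,\tag{R7}\\
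z^2=\delta z,\qquad zs_i=s_iz,\qquad zh=hz,\qquad ze=ez,\tag{R8}\\
zb=z,\qquad ebe=ez.\tag{R9}
\end{gather*}
Let $\B$ be the unital $F$-algebra defined by (R1--R9). Our aim is to prove that $\B\cong\A_t(\delta)$.

\begin{lemma}\label{lem:hold}
The map $x\mapsto\overline x$ on generators extends to a homomorphism $\Phi:\B\to\A_t(\delta)$.
\end{lemma}

\begin{proof}
Relations (R1--R3) were checked in Lemma~\ref{lem:small}. Relations (R5), (R7), (R8) and $e^2=\delta e$ follow from \eqref{eq:e} and \eqref{eq:k}. By \eqref{eq:rho} we have $\overline s_1\overline s_3=\rho_{v_0,\al_1}$ and $\overline s_5\overline h=\rho_{v_0,\al_5}$. So (R6) and $zb=z$ follow from Lemma~\ref{lem:K}(ii) and Proposition~\ref{prop:nf}. Similarly, with $W=\la v_0,u\ra$, we have $\overline e\,\overline b\,\overline e=e_W\overline b=e_W=\overline e\,\overline z$.

Finally, for $y\in v_0^\perp$, exactly one of $y$ and $y+v_0$ is orthogonal to $\al_4$. The reflection $\overline s_4$ fixes that one, and moves the other out of $v_0^\perp$. Hence $r(\overline e)r(\overline s_4)r(\overline e)=r(\overline e)$, which gives $es_4e=e$.
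\end{proof}

By Theorem~\ref{thm:group}, the $s_i$ and $h$ generate a group of units of $\B$ that $\Phi$ maps isomorphically onto $O_t$. We identify the two groups. For $g\in O_t$, define
\[
f_{gv_0}=geg^{-1}\in\B .
\]
This is well defined, by Proposition~\ref{prop:stab} and (R5). If $z$ is present, put $f_u=z$. By Lemma~\ref{lem:gen} and (R8), we now have an element $f_v$ for every singular vector $v$, and
\[
gf_vg^{-1}=f_{gv},\qquad \Phi(f_v)=e_v .
\]

\begin{lemma}\label{lem:f}
Let $v$ and $w$ be singular vectors. Then:
\begin{itemize}
\item[(i)] $f_v^2=\delta f_v$;
\item[(ii)] $f_v\rho_{v,y}=f_v$ for all $y\in E\cap v^\perp$;
\item[(iii)] $f_vf_w=f_v\si_{v+w}$ if $v\cdot w=1$;
\item[(iv)] $f_vf_w=f_wf_v=f_vf_{v+w}$ if $v\cdot w=0$ and $v\neq w$.
\end{itemize}
\end{lemma}

\begin{proof}
Each assertion is invariant under conjugation by $O_t$. Part (i) follows from (R4) and (R8).

(ii) By \eqref{eq:rho}, the vectors $y$ for which the equation holds form a subspace invariant under the stabiliser of $v$. For $v=v_0$, relation (R6) shows that this subspace contains $\al_1$, and also $\al_5$ if $t\geq6$. Their images under $S_4\times S_{t-4}$ span $E\cap v_0^\perp$. If $f_v=z$, then the subspace contains $\al_4$ by (R9), and the images of $\al_4$ under $S_t$ span $E$.

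(iii) The plane $\la v,w\ra$ is non-degenerate and orthogonal to $u$, so it does not contain $u$. By Lemma~\ref{lem:Witt} we may take $v=v_0$ and $w=v_0+\al_4$. Then $f_vf_w=es_4es_4=es_4$, by (R4).

(iv) Note that $v+w$ is singular, and that $t\geq6$.

\smallskip\noindent\textbf{Case 1.} Suppose $u\notin\la v,w\ra$. By Lemma~\ref{lem:Witt}, the pair $(v,w)$ lies in the orbit of $(v_0,\overline pv_0)$. So $f_v$ and $f_w$ commute, by (R7). As $w\notin\la u,v\ra$, there is $y\in E\cap v^\perp$ with $y\cdot w=1$. The involution $\rho=\rho_{v,y}$ sends $w$ to $v+w$, and (ii) gives
\[
f_vf_{v+w}=f_v\rho f_w\rho=f_vf_w\rho=f_wf_v\rho=f_wf_v .
\]

\smallskip\noindent\textbf{Case 2.} Suppose $u\in\la v,w\ra$. Then $z$ is present, and we may assume that $\la v,w\ra=\la v_0,u\ra$. The elements attached to the three non-zero vectors of this plane are $e$, $beb$ and $z$. Using (R9) and the centrality of $z$, we find
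\[
z(beb)=zeb=ez,\qquad e(beb)=ezb=ez,\qquad (beb)e=bez=ez .
\]
So the product of any two distinct elements among the three, in either order, is $ez$.
\end{proof}

For a totally singular subspace $W$ with basis $w_1,\ldots,w_l$, put $f_W=f_{w_1}\cdots f_{w_l}$, with $f_W=1$ if $W=0$. Any two ordered bases are connected by swapping vectors and adding one vector to another. So $f_W$ is well defined, by Lemma~\ref{lem:f}(iv). In particular, any non-zero $w\in W$ may be chosen to give the last factor. The next result lifts Proposition~\ref{prop:nf} to $\B$.

\begin{prop}\label{prop:words}
The elements $f_Wg$, with $W$ totally singular and $g\in O_t$, span $\B$. Moreover, $f_Wg=f_W$ for all $g\in K_W$.
\end{prop}

\begin{proof}
The span of these elements contains $1$, and is closed under right multiplication by $O_t$. For singular $v$, Lemma~\ref{lem:f} gives
\[
f_Wf_v=\begin{cases}
\delta f_W&\text{if $v\in W$,}\\
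f_{W+\la v\ra}&\text{if $v\in W^\perp\sm W$,}\\
f_W\si_{v+w}&\text{if $v\cdot w=1$ for some $w\in W$.}
\end{cases}
\]
Since $f_Wgf_v=f_Wf_{gv}g$, the span is also closed under right multiplication by $e$ and $z$. It is therefore all of $\B$. The second assertion follows from Lemmas~\ref{lem:K}(ii) and~\ref{lem:f}(ii).
\end{proof}

We can now prove our first main result.

\begin{thm}\label{thm:A}
Let $t\geq1$, let $F$ be a commutative ring with identity, and let $\delta\in F$. Then $\A_t(\delta)$ is presented by the generators $s_1,\ldots,s_{t-1}$, $e$ (if $t\geq4$), $h$ (if $t\geq6$) and $z$ (if $4\mid t$ and $t\geq8$), subject to \emph{(R1--R9)}, via $\Phi$.
\end{thm}

\begin{proof}
For $T=e_Wg\in\Si_t$, put $f_T=f_Wg$. By Propositions~\ref{prop:nf} and~\ref{prop:words}, this depends only on $T$, and the $f_T$ span $\B$. Since $\Phi(f_T)=T$, the map $\Phi$ sends this spanning set bijectively onto a basis. So $\Phi$ is an isomorphism.
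\end{proof}

\begin{rem}
With $\delta=1$, the relations give a monoid presentation for $\Si_t$.
\end{rem}

\begin{rem}
Relation (R3), which involves eight tensor factors, cannot be replaced by relations on the first seven. Indeed, let $C$ be the Coxeter group defined by (R1) and (R2). Setting $e=z=0$ gives a solution in $F[C]$ of all the relations other than (R3). Since (R3) is absent from the presentation of $\A_7(\delta)$, this solution satisfies every identity of $\A_7(\delta)$. But it violates (R3) when $t\geq8$, because $C$ contains the Coxeter group of type $D_8$.
\end{rem}

\section{The Clifford commutant $\Com_{n,t}$}\label{sec:kernel}

In this section $F=\C$, $\A=\A_t(2^n)$ and $J=\ker R_n$. In view of Theorem~\ref{thm:FFT}, we assume that $n\leq t-2$ until the final theorem. For $T\in\Si_t$, put
\[
D(T)=\{x+y:(x,y)\in T\}\sub E,\qquad d(T)=\dim D(T)=t-\dim(T\cap\Delta).
\]
Call a subspace $U\sub V\oplus V$ \emph{admissible} if $(u,u)\in U$ and $|x|\equiv|y|$ for all $(x,y)\in U$.

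The space $Q=(u,u)^\perp/\la(u,u)\ra$ has dimension $2(t-1)$, and carries the non-degenerate quadratic form $(|x|-|y|)/2\bmod 2$. Admissible subspaces correspond to totally singular subspaces of $Q$, and $\Si_t$ to those of dimension $t-1$. Declare $T,T'\in\Si_t$ \emph{adjacent} if $\dim(T\cap T')=t-1$. As observed in \cite{MT}, this gives the dual polar graph $D_{t-1}(2)$. We use the following standard facts \cite[Section 9.4]{BCN}.
\begin{itemize}
\item[(D1)] An admissible subspace of dimension $t-1$ lies in exactly two members of $\Si_t$, and the sign $(-1)^{d(T)}$ takes opposite values on them.
\item[(D2)] For admissible $U$, the set $\{T\in\Si_t:T\supseteq U\}$ is non-empty and connected. If $\dim U<t$, the signs of its members sum to zero.
\item[(D3)] The isometry group of $Q$ has exactly $t$ orbits on $\Si_t\times\Si_t$. Each of its elements preserves or negates the sign function.
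\end{itemize}
For admissible $U$, define elements of $\A$ by
\[
\chi(U)=\sum_{T\supseteq U}T,\qquad A(U)=\sum_{T\supseteq U}(-1)^{d(T)}T .
\]
The first part of the next lemma restates the description of $J$ in \cite{MT} in a form suited to our purpose. The filtration in its proof is classical; see \cite{Stanton}.

\begin{lemma}\label{lem:span}
\begin{itemize}
\item[(i)] $J$ is spanned by the elements $A(U)$ with $\dim U=t-n-1$.
\item[(ii)] For such $U$, every element of $J$ supported on $\{T:T\supseteq U\}$ is a multiple of $A(U)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Give $\A$ the inner product for which $\Si_t$ is orthonormal. Let $M_j$ and $M_j^-$ be the spans of the $\chi(U)$ and the $A(U)$, respectively, with $\dim U\leq j$. For $1\leq j\leq t$ it suffices to use $\dim U=j$, since $\chi(U)$ is proportional to the sum of the $\chi(U')$ over the admissible $U'\supseteq U$ of dimension $j$.

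An entry of $r(T)^{\otimes n}$ is indexed by $n$ vectors of $V\oplus V$. It is $1$ if they all lie in $T$, and $0$ otherwise. Hence $J=M_{n+1}^\perp$.

By (D2), $\chi(U')$ is orthogonal to $A(U)$ if $\dim U+\dim U'\leq t$, because then $\dim(U+U')<t$. On the other hand, their inner product is $\pm1$ if $U+U'\in\Si_t$, and this can be arranged with $\dim U'=j$ and $\dim U=t+1-j$. So $M_{t+1-j}^-$ is orthogonal to $M_{j-1}$ but not to $M_j$, and
\[
0=M_0\subsetneq M_1\subsetneq\cdots\subsetneq M_t .
\]
By (D3), all the $M_j$ and $M_j^-$ are submodules of the permutation module $\C\Si_t$ for the isometry group of $Q$, and this module has length at most $t$. Thus it has length $t$, and $M_j$ and $M_j^-$ have length $j$. Now $J=M_{n+1}^\perp$ contains $M_{t-n-1}^-$, and both have length $t-n-1$. So they are equal.

(ii) Let $\sum c_TT$ be such an element, and let $T,T'\supseteq U$ be adjacent. Write $T\cap T'=U+U'$, with $U'$ admissible of dimension $n+1$. Orthogonality to $\chi(U')$ gives $c_T+c_{T'}=0$, by (D1). The result follows by connectedness.
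\end{proof}

From now on, $N$ always denotes an $(n+1)$-dimensional subspace of $E$. The set
\[
\Si(N)=\{T\in\Si_t:D(T)\sub N\}
\]
is a submonoid with group of units $O(N)$, and the kernels of its members lie in $N$. Since $T=T^\perp$, it consists of the $T$ that contain $U_N=\{(x,x):x\in N^\perp\}$, an admissible subspace of dimension $t-n-1$. Put
\[
A_N=A(U_N)=\sum_{T\in\Si(N)}(-1)^{d(T)}T\in J .
\]
Note that $gA_Ng^{-1}=A_{gN}$ for $g\in O_t$.

\begin{lemma}\label{lem:AN}
\begin{itemize}
\item[(i)] $A_N^2=|O(N)|\,A_N$, and $A_Ne_v=0$ for all singular $v\in N$.
\item[(ii)] If $N\cap\mu(T)=0$, then $TA_N=\pm A(U)$, where $U=\{(x,y)\in T:y\in N^\perp\}$.
\item[(iii)] If $N\cap\lambda(T)=0$, then $A_NT=\pm A(U)$, where $U=\{(x,y)\in T:x\in N^\perp\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Both products lie in $J$ and are supported on $\Si(N)$. So they are multiples of $A_N$, by Lemma~\ref{lem:span}(ii). The coefficient of $\Delta$ in the first is $\sum_{g\in O(N)}(-1)^{d(g)+d(g^{-1})}=|O(N)|$, and in the second it is $0$.

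(ii) We have $\mu(T)^\perp+N^\perp=V$, so $U$ is admissible of dimension $t-n-1$. For $S\in\Si(N)$ we have $m(T,S)=0$ and $T\circ S\supseteq U$. Hence $TA_N$ is a multiple of $A(U)$, and it remains to show that the coefficient of $T$ is $1$.

Suppose $T\circ S=T$, and let $y\in\mu(T)^\perp$, say $(x,y)\in T$. There exists $y'$ with $(x,y')\in T$ and $(y',y)\in S$. Then $y+y'\in\mu(T)\cap N=0$, so $(y,y)\in S$. As $S$ also contains $U_N$, it follows that $S=\Delta$.

Part (iii) follows by interchanging the two copies of $V$. This is an anti-automorphism of $\A$ that fixes $A_N$.
\end{proof}

\begin{prop}\label{prop:ideal}
The ideal $J$ is generated by the elements $A_N$.
\end{prop}

\begin{proof}
Let $U$ be admissible of dimension $t-n-1$, and choose $T\in\Si_t$ containing $U$ with $\dim\lambda(T)$ minimal. We claim that $U$ contains $\lambda(T)\oplus0$ or $0\oplus\mu(T)$.

If not, there are vectors $(x,0)$ and $(0,y)$ in $T\sm U$. Some hyperplane $H$ of $T$ contains $U$ and neither of these vectors. Let $T'$ be the other member of $\Si_t$ containing $H$. A vector in $T'\sm H$ is orthogonal to $H$ but not to $T=T^\perp$, so it is not orthogonal to $(0,y)$. It therefore does not lie in $V\oplus0$. Hence $\lambda(T')\oplus0\sub H$, and $\lambda(T')\subsetneq\lambda(T)$. This contradiction proves the claim.

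By symmetry, suppose $\lambda(T)\oplus0\sub U$. Then $U=\{(x,y)\in T:y\in Y\}$ for a subspace $Y$ of codimension $n+1$ in $\mu(T)^\perp$, and $u\in Y$. Let $N$ be a complement to $\mu(T)$ in $Y^\perp\sub E$. Then $N^\perp\cap\mu(T)^\perp=Y$, and Lemma~\ref{lem:AN}(ii) gives $A(U)=\pm TA_N$. Now apply Lemma~\ref{lem:span}(i).
\end{proof}

Next we show that only boundedly many tensor factors are needed. Put
\[
\kappa=\min(t,4n+5).
\]

\begin{prop}\label{prop:local}
The ideal $J$ is generated by the elements $A_N$ with $N\sub E_\kappa$.
\end{prop}

\begin{proof}
Let $I\sub J$ be the ideal that these elements generate. We may assume that $t>\kappa=4n+5$. Then $u\notin E_\kappa$, and $E_\kappa$ is non-degenerate of dimension $4n+4$, so its Witt index is at least $2n+1$.

\smallskip\noindent\textbf{Step 1.} We show that $A_N\in I$ if $u\notin N$. Choose a bilinear form $\beta$ on $N$ with $\beta(x,x)=q(x)$. Then $x\mapsto(x,\beta(x,\cdot))$ embeds $N$ isometrically in the hyperbolic space $N\oplus N^*$, and this in turn embeds in $E_\kappa$. By Lemma~\ref{lem:Witt}, $gN\sub E_\kappa$ for some $g\in O_t$. Hence $A_N\in I$.

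\smallskip\noindent\textbf{Step 2.} Let $I'=\sum_ve_v\A$, the sum being over the singular vectors $v\neq u$. This is a two-sided ideal, because $\A$ is generated by $O_t$ and the $e_w$, while $ge_v=e_{gv}g$ and $e_u$ (when it exists) is central. We claim that $I+I'=\A$.

If not, let $M$ be a non-zero finite-dimensional module for $\A/(I+I')$. Choose a totally singular subspace $L\sub E_\kappa$ of dimension $2n+1$. By Lemma~\ref{lem:K}(i), the group $O(L)\cong\Lambda^2L$ is abelian, so it has a common eigenvector $\xi\in M$. Its character on $\xi$ is an alternating form on $L$, which vanishes on some subspace $N\sub L$ of dimension $n+1$. Thus $O(N)\cong\Lambda^2N$ fixes $\xi$. Also $d(g)$ is even for $g\in O(N)$, and the non-units of $\Si(N)$ lie in $I'$, by Proposition~\ref{prop:nf}. So $A_N\xi=|O(N)|\,\xi\neq0$, contradicting $A_N\in I$.

\smallskip\noindent\textbf{Step 3.} Finally, suppose $u\in N$. By Step 2 we have $A_N\in I+A_NI'$, so it suffices to show that $A_Ne_v\in I$ for every singular $v\neq u$. If $v\in N$, this product is zero, by Lemma~\ref{lem:AN}(i). Otherwise, choose a hyperplane $N'$ of $N+\la v\ra$ that contains neither $u$ nor $v$. Every $(x,y)\in e_v$ has $x\in v^\perp$. So Lemma~\ref{lem:AN}(iii) yields the same subspace $U$ for $A_Ne_v$ and for $A_{N'}e_v$. Hence $A_Ne_v=\pm A_{N'}e_v\in I$, by Step 1.

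\smallskip
Thus $I$ contains every $A_N$, and Proposition~\ref{prop:ideal} completes the proof.
\end{proof}

We now come to our second main result. Write $\binom{i}{j}_2$ for the number of $j$-dimensional subspaces of $\F_2^i$, which is zero unless $0\leq j\leq i$.

\begin{thm}\label{thm:B}
Let $n,t\geq1$, and put $\kappa=\min(t,4n+5)$. The kernel of $R_n:\A_t(2^n)\to\Com_{n,t}$ is generated, as a two-sided ideal, by
\[
a=\sum_{T\in\Si_\kappa}(-1)^{d(T)}\binom{\kappa-1-d(T)}{n+1-d(T)}_2\,T .
\]
Consequently, $\Com_{n,t}$ is presented by the generators of Theorem~\ref{thm:A}, subject to \emph{(R1--R9)} with $\delta=2^n$ and the single further relation $a=0$, in which each $T$ is written as the word $f_T$.
\end{thm}

\begin{proof}
If $n\geq t-1$, then $a=0$ and $R_n$ is injective. So suppose $n\leq t-2$. An element $T\in\Si_t$ lies in $\Si_\kappa$ if and only if $D(T)\sub E_\kappa$. Counting the subspaces $N$ with $D(T)\sub N\sub E_\kappa$ therefore gives
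\[
a=\sum_{N\sub E_\kappa}A_N\in J .
\]
Let $\A$ act by left multiplication on $\A/\A a\A$. By Lemma~\ref{lem:AN}(i), each $A_N$ acts as a positive multiple of an idempotent. So its trace is non-negative, and vanishes only if $A_N\in\A a\A$. The traces for $N\sub E_\kappa$ sum to the trace of $a$, which is zero. Hence all these $A_N$ lie in $\A a\A$, and $J=\A a\A$ by Proposition~\ref{prop:local}. The last assertion follows from Theorems~\ref{thm:FFT} and~\ref{thm:A}.
\end{proof}

\begin{rem}
For $n=1$ and $t=3$, the element $a$ is the antisymmetriser in $\C S_3$. In general, a non-zero element of $J$ cannot lie in $\A_{n+1}(2^n)$, by Theorem~\ref{thm:FFT}. So the number $4n+5$ is best possible up to a constant factor, although we do not claim that it is minimal.
\end{rem}

\begin{rem}
We have dealt only with the complex Clifford groups on qubits. The following questions seem natural.
\begin{itemize}
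\item[(i)] What is the least number of tensor factors that supports a generator of $J$ for all large $t$?
\item[(ii)] Do the commutants for qudits of odd prime dimension have analogous presentations, on a number of tensor factors that is independent of the prime?
\end{itemize}
\end{rem}

\end{document}
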